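\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\myrule}{\par\noindent\rule{5cm}{0.5pt}\par}

\title{Extractors with optimal locality and optimal seed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Zimand built an extractor for $n$-bit sources of min-entropy $\lambda n$ that has seed length $O(\log^2 n)$ and computes each of about $n^{\lambda/3}$ output bits in time $O(\log^2 n)$. For every min-entropy $k$ and every error $\eps\ge 2^{-\Omega(k)}$, we build a strong extractor with seed length $O(\log(n/\eps))$ that outputs $0.99k$ bits, each the parity of $O(\frac nk\log\frac{2n}k\log\frac k\eps)$ source bits. We show that this locality is optimal. With the same locality and seed length $O(\log k\log(n/\eps))$, we extract $k-\lceil2\log(1/\eps)\rceil$ bits. These results derandomize the sparse extractors of Bogdanov and Guo.

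\section{Introduction}

An extractor turns a weakly-random string into almost uniform bits with the help of a short random seed. When the string is very long, one would like to obtain any given output bit by looking at only a few of its positions. Zimand~\cite{Zim05} called such extractors \emph{bitwise locally computable} and gave a very simple one. For sources of length $n$ and min-entropy $\lambda n$, with $\lambda$ constant, it uses a seed of length $O(\log^2n)$, outputs about $n^{\lambda/3}$ bits, and spends time $O(\log^2 n)$ on each. The number of positions on which an output bit depends, once the seed is fixed, is called the \emph{locality}. This paper shows that locality, seed length and output length can all be optimal at once, up to constant factors.

Our first extractor handles constant entropy rate, and it takes only a few lines to describe. Write the source as a matrix with $O(\log(n/\eps))$ rows. Keep each row with a small constant probability, and rotate the rows by amounts read off a walk on an expander. Multiply each column in a small initial fraction of the columns by one random Toeplitz matrix, and output the results. This gives $\Omega(n)$ bits with error $\eps$ from a seed of length $O(\log(n/\eps))$. Each bit costs $O(\log(n/\eps))$ word operations (Theorem~\ref{t:const}).

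For general min-entropy $k$, put
\[
\Lambda(n,k)=\frac nk\log\frac{2n}{k}.
\]
Our main result, Theorem~\ref{t:main}, holds for every constant $\alpha>0$ and all $k\ge C_\alpha\log(1/\eps)$. It gives a strong extractor with
\[
\text{seed length } O(\log(n/\eps)),\qquad \text{output length } (1-\alpha)k,\qquad \text{locality } O(\Lambda(n,k)\log(k/\eps)).
\]
The extractor is linear over ${\rm GF}(2)$ for each seed, and the time per output bit is within a factor $\plog(n)$ of the locality bound. Theorem~\ref{t:lower} shows that no strong extractor, whatever its seed length, beats this locality by more than a constant factor, except where the bound exceeds the trivial bound $n$. The lower bound assumes entropy rate bounded away from $1$, $\eps\le1/8$, and $k\ge C\log^2(2n/k)$.

Theorem~\ref{t:all} extracts essentially all the entropy, namely $k-\lceil2\log(1/\eps)\rceil$ bits, with the same locality. Here we fall short of the optimal seed length: we use $O(\log k\log(n/\eps))$ bits. For $k\ge n^{\Omega(1)}$ this matches, up to a constant factor, the best seed length we know for such an entropy loss even without locality~\cite{GUV09}.

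Earlier constructions give up at least one of the three parameters. For constant rate, De and Trevisan~\cite{DT09} obtained seed length $O(\log n)$ and polylogarithmic locality, with $n^{\Omega(1)}$ output bits. The extractor of Papakonstantinou, Woodruff and Yang~\cite{PWY16} has linear output length and locality $O(\log(n/\eps))$, with seed length $O(\log n\log(n/\eps))$ (see the discussion in~\cite{CL18}). Cheng and Li~\cite{CL18} extended the result of~\cite{DT09} to $k\ge n/\plog(n)$ and any inverse-polynomial error. For smaller $k$ they extract $(1-\alpha)k$ bits with locality $\frac nk\log^2(1/\eps)\log n\,\plog(k)$, but with seed length $O(k)$. Cheng and Wu~\cite{CW24} reached optimal seed length in the related model of ${\rm AC}^0$ circuits, for $k\ge n/\plog(n)$ and $\eps\ge2^{-\plog(n)}$.

The closest work is that of Bogdanov and Guo~\cite{BG13}. They proved that a random sparse matrix extracts all the entropy with the locality stated above. They also proved a matching lower bound for constant error and output length between $n^{0.99}$ and $n/6$. Their seed is longer than the source, and they asked for an efficient construction with a short seed. Theorems~\ref{t:main} and~\ref{t:all} provide such constructions.

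The seed and output lengths of Theorem~\ref{t:main} are those of the extractor of Guruswami, Umans and Vadhan~\cite{GUV09}, which is neither local nor linear. As far as we know, no explicit \emph{linear} extractor with these parameters was available, even without locality. The lack of optimal linear extractors is noted, for example, in~\cite{CGL21}.

\section{Definitions}

Logarithms are in base $2$, $H$ is the binary entropy function, and min-entropies are integers unless we say otherwise. A \emph{$k$-source} is a random variable that takes no value with probability above $2^{-k}$. It is a convex combination of uniform distributions on sets of size $2^k$. Closeness of distributions refers to statistical distance.

\begin{definition}
A map $E:\zo^n\times\zo^d\to\zo^m$ is a \emph{strong $(k,\eps)$-extractor} if, for every $k$-source $X$ and an independent uniform seed $Y$, the pair $(Y,E(X,Y))$ is $\eps$-close to uniform. A seeded map is \emph{linear} if it is ${\rm GF}(2)$-linear for every seed. It has \emph{locality} $\ell$ if, for every seed, each output bit depends on at most $\ell$ bits of the source.
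\end{definition}

We often omit the seed from the notation. All our maps are computable in polynomial time. Finer time bounds refer to a RAM with words of $O(\log n)$ bits.

The \emph{surprisal} $\sigma(Z)$ is $\log(1/\Pr[Z=z])$, evaluated at the value $z$ that $Z$ takes. It is always computed with the seeds fixed. We write $\sigma(Z\mid V)=\sigma(Z,V)-\sigma(V)$.

\begin{definition}
A seeded map $C$ is a \emph{$(k,\kappa,\eta)$-condenser} if, for every $k$-source $X$, we have $\sigma(C(X))\ge\kappa$ except with probability $\eta$ over $X$ and the seed.
\end{definition}

If $X$ is uniform on a set $\cA$, its \emph{fiber} under a map $f$ is $\{x\in\cA: f(x)=f(X)\}$. Given $f(X)$, the variable $X$ is uniform on its fiber. We also use two elementary facts. First, if $P$ and $Q$ are $\eta$-close, then
\begin{equation}\label{e:double}
P\{z:P(z)>2Q(z)\}\le2\eta .
\end{equation}
Second, the number $\binom N{\le g}$ of subsets of size at most $g$ of an $N$-set is at most $(eN/g)^g$ for $0<g\le N$, and at most $2^{H(g/N)N}$ for $g\le N/2$.

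\paragraph{Hashing.} A random $b\times n$ Toeplitz matrix maps two distinct strings to the same value with probability $2^{-b}$. Collision probability $2^{-b}+\zeta$ is achieved by a linear hash function with seed length $O(b+\log(n/\zeta))$. To get it, view the input as a polynomial over ${\rm GF}(2^l)$, with $l=b+\lceil\log(n/\zeta)\rceil$, evaluate it at a random point, multiply by a random element, and keep $b$ bits. The field can be constructed in time polynomial in $l$~\cite{Sho90}. We use the leftover hash lemma~\cite{ILL89,DORS08} in the following form.

\begin{lemma}\label{l:lhl}
Suppose that $Z$ cannot be guessed from $V$ with probability above $p$. Let $h$ be an independent $b$-bit hash function with collision probability at most $2^{-b}+\zeta$. Then $(h,V,h(Z))$ is $\frac12\sqrt{2^b(p+\zeta)}$-close to $(h,V,U)$, where $U$ is uniform and independent.
\end{lemma}

\paragraph{Expander walks.} The next lemma is standard. We call the sequence in it an \emph{$s$-walk}.

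\begin{lemma}\label{l:walk}
From $O(d+sD)$ random bits one can generate $v_1,\dots,v_D\in\zo^d$, using $O(sD)$ additions of $d$-bit numbers, so that for all $f_i:\zo^d\to[0,1]$ with means $\mu_i$,
\[
\E\prod_i f_i(v_i)\le\prod_i\big(2^{-s}+(1-2^{-s})\mu_i\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Take a power of the Margulis--Gabber--Galil expander on $\Z_{2^d}^2$ (see~\cite{HLW06}) that has degree $2^{O(s)}$ and nontrivial eigenvalues at most $2^{-s/2}$ in absolute value. Output the first coordinates of a random walk. Let $P$ be the transition matrix, $J$ the projection on constants, and $F_i$ multiplication by $f_i$. The expectation is at most $\prod_i\|F_iP\|$. Since $P^2\preceq2^{-s}I+(1-2^{-s})J$, we have $\|F_iP\|^2=\|F_iP^2F_i\|\le2^{-s}+(1-2^{-s})\mu_i$.
\end{proof}

In particular, fix sets of densities $\mu_i$, and let $\hit$ count the indices $i$ for which $v_i$ lies in the $i$-th set. For a $1$-walk,
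\begin{equation}\label{e:hit}
\E\,2^{-\hit}\le\prod_i(1-\mu_i/4)^{1/2}\le\prod_i(1-\mu_i/8).
\end{equation}

\section{Overview and comparison with Zimand's approach}

Zimand's extractor reads the source at several independent random positions and advances them all by one step for each new output bit. Consecutive positions were used in this way also in~\cite{TZS06,DM04}. The analysis turns a predictor for the next sample into a short description of the source. That description contains the values of the source at many auxiliary positions. Their number is polynomial in the inverse of the predictor's advantage, and this is what limits the output length.

We keep the shifts but confine each position to its own row. A row can then be predicted from the \emph{other rows} by a weighted vote, in the manner of the direct product decoder of Impagliazzo and Wigderson~\cite{IW97}. No auxiliary values are needed. These predictions are circular, since each row needs the others. We break the circle by using only a random subset of the rows. A martingale argument then gives an order in which almost every row is predictable from the preceding ones. It follows that the columns behave like a block source~\cite{CG88}, so one hash function serves for all of them.

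For small $k$ we first condense the source to length $O(k)$. If a row has little entropy, few of its entries are surprising given the entries to their left. Shifting a row does not change which entries these are. (Shifts are used for a similar reason in the dimension expanders of~\cite{DS11}.) After random shifts, a column rarely holds two surprising entries, so it can be replaced by its sum and a short hash. We repeat this step, as in~\cite{TUZ07}, with seeds of geometrically decreasing length.

The resulting condenser has constant error. As in~\cite{RRV99}, we lower the error by running it on several related seeds. We then merge the results by sampling~\cite{NZ96,Vad04}, which costs no locality.

Repeated extraction~\cite{WZ99} would recover all the entropy, but the locality would grow as the remaining entropy shrinks. In Section~\ref{s:all} we avoid this by moving the remaining entropy into shorter and shorter strings, each a local function of the source.

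\section{An extractor for constant entropy rate}\label{s:const}

Let $\beta\le1/8$ be a constant power of $1/2$, and let $\gamma=\beta^2/128$. Let $L$ be a power of two, $J=\lceil\beta L\rceil$, and $b=\lfloor\gamma N/2\rfloor$.

\myrule
\noindent Input: a binary matrix $(x_{i,c})$, with $i\in[N]$ and $c\in\Z_L=\{0,\dots,L-1\}$.

\noindent Seed: a set $S\subseteq[N]$ containing each $i$ independently with probability $\beta$; a $1$-walk $a=(a_1,\dots,a_N)$ in $\Z_L$; a $b\times N$ Toeplitz matrix $T$.

\noindent For $j=0$ to $J-1$, let $B_j\in\zo^N$ have $i$-th bit $x_{i,a_i+j}$ if $i\in S$, and $0$ otherwise.

\noindent Output $TB_0,TB_1,\dots,TB_{J-1}$.
\myrule

\medskip
Fix $j<J$ and an arbitrary function $G$ that guesses $B_j$ from $(S,a,B_0,\dots,B_{j-1})$. Let $\err$ be the number of $i\in S$ at which the guess is wrong. Fix also an integer $u\ge1$. For $K\subseteq[N]$ with $|K|\ge u$, let $\E_K$ denote expectation over $a$ and a uniform $u$-subset $S$ of $K$. Put
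\[
\Phi_x(K)=\E_K\,2^{-\err}.
\]

\begin{lemma}\label{l:vote}
For each $K$ and each $(i,c)\in K\times\Z_L$, there is a predictor for $x_{i,c}$ that reads only the rows in $K\setminus\{i\}$ and the bits $x_{i,c-1},\dots,x_{i,c-j}$. For every $x$, the fraction $\eta$ of pairs $(i,c)\in K\times\Z_L$ that are predicted wrongly satisfies $\eta\le(32/u)\log(1/\Phi_x(K))$.
\end{lemma}
\begin{proof}
Every pair $(S,a)$ with $i\in S\subseteq K$, $|S|=u$ and $a_i+j=c$ votes for the $i$-th bit of its guess. The weight of the vote is the probability of the pair times $2^{-\err'}$, where $\err'$ counts the errors of the guess outside row $i$. The predictor outputs the weighted majority, with ties going to $0$. It reads only the permitted bits.

Fix $x$ and write $\Phi=\Phi_x(K)$. Let $\Pi$ be the distribution of $(S,a)$ reweighted by $2^{-\err}/\Phi$. Suppose that $(i,c)$ is predicted wrongly. Its wrong voters weigh at least as much as its right voters. Relative to the voting weights, $\Pi$ halves the wrong voters. Hence they carry at least a third of the $\Pi$-mass of all voters for $(i,c)$.

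Let $\hit$ count the $i\in S$ for which $(i,a_i+j)$ is predicted wrongly. Summing over the wrongly predicted pairs and using Jensen's inequality, we get
\[
\E_\Pi\,\hit\le3\,\E_\Pi\,\err\le3\log\E_\Pi2^{\err}=3\log(1/\Phi).
\]
By Jensen's inequality again, $\E_K2^{-\hit}\ge\Phi\,\E_\Pi2^{-\hit}\ge\Phi^4$. On the other hand, let $\eta_i$ be the fraction of wrong predictions in row $i$. By~\eqref{e:hit} and Maclaurin's inequality,
\[
\E_K2^{-\hit}\le\E_S\prod_{i\in S}(1-\eta_i/8)\le(1-\eta/8)^u\le2^{-\eta u/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:count}
Let $N$ be large enough in terms of $\beta$. With $S$ drawn as in the extractor, the number of matrices $x$ on which $G$ guesses $B_j$ with probability at least $2^{-\gamma N}$ is at most $2^{(4\beta+H(2\beta))NL}$.
\end{lemma}
\begin{proof}
Put $\phi=2^{-\gamma N-2}$. By the Chernoff bound, $|S|\in[\beta N/2,2\beta N]$ except with probability $2\phi$. So each $x$ to be counted has $\Phi_x([N])\ge2\phi$ for some $u$ in this interval. Fix $u$ and such an $x$. By Lemma~\ref{l:vote}, whenever $\Phi_x(K)\ge\phi$, the fraction of wrong predictions for $K$ is at most $64(\gamma N+2)/(\beta N)\le\beta$.

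Choose a random permutation $\pi$ of $[N]$, and let $K_v=\{\pi(1),\dots,\pi(v)\}$. As $v$ decreases from $N$ to $u$, the values $\Phi_x(K_v)$ form a martingale in $[0,1]$ that starts at $2\phi$ or above. By optional stopping, with probability at least $\phi$ it never drops below $\phi$.

For $v>u$, let $\xi_v$ be the fraction of row $\pi(v)$ on which the predictors for $K_v$ are wrong if $\Phi_x(K_v)\ge\phi$, and let $\xi_v=0$ otherwise. Given $K_N,\dots,K_v$, the row $\pi(v)$ is uniform in $K_v$, so $2^{\xi_v}$ has conditional mean at most $1+\beta$. Hence
\[
\Pr\Big[\sum_v\xi_v>2\beta N\Big]\le e^{\beta N}2^{-2\beta N}\le\phi/2 .
\]
Thus, for at least a $\phi/2$ fraction of the permutations, the predictors for $K_v$ on row $\pi(v)$ make at most $2\beta NL$ mistakes in total over all $v>u$.

For fixed $u$ and $\pi$, a matrix with this property is determined by three things: the rows in $K_u$, the first $J-1$ bits of every row, and the set of mistakes. Indeed, we can recover the rows $\pi(u+1),\pi(u+2),\dots$ in turn, each from left to right. So there are at most $2^{(3\beta+H(2\beta))NL}$ such matrices. Averaging over $\pi$ and summing over $u$ costs a factor $2N/\phi\le2^{\beta N}$.
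\end{proof}

\begin{theorem}\label{t:const}
For every constant $\lambda\in(0,1]$ there is $c>0$ such that, for $2^{-cn}\le\eps\le1/2$, there is a linear strong $(\lambda n,\eps)$-extractor with at least $cn$ output bits. Its seed length, its locality and its time per output bit are all $O(\log(n/\eps))$.
\end{theorem}
\begin{proof}
Choose $\beta$ so that $4\beta+H(2\beta)\le\lambda/4$. Let $N=\lceil(4/\gamma)\log(n/\eps)\rceil$. If $c$ is small, then $N$ is large and $N\le n$. Pad the source with zeros to length $NL\le2n$, with $L$ a power of two.

By Lemma~\ref{l:count}, no function guesses $B_j$ from $(S,a,B_0,\dots,B_{j-1})$ with probability above $2^{-\gamma N}+2^{-\lambda NL/4}\le2^{1-\gamma N}$. By Lemma~\ref{l:lhl}, $TB_j$ is $2^{-\gamma N/4}$-close to uniform given the seed and the earlier blocks. The total error is at most $J2^{-\gamma N/4}\le\eps$, and the output length is $Jb=\Omega(n)$. One output bit requires generating the walk and taking one inner product of length $N$.
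\end{proof}

\section{A local condenser}\label{s:cond}

We need random shifts that separate any two small sets and use few random bits. Sets with small Fourier coefficients~\cite{AIKPS90} have this property. The following variant can be sampled in polylogarithmic time.

\begin{lemma}\label{l:shift}
Let $b\ge1$ be an integer and $h\ge2$. Using $O(b+\sqrt{b\log h})$ random bits one can sample an integer $0\le a<2^{3b+3}h$ with the following property. For all sets $P,Q\subseteq\Z$ of size at most $h$ and all integers $j\ne0$,
\[
\E\,|P\cap(Q+ja)|\le12\cdot2^{-b}h .
\]
\end{lemma}
\begin{proof}
Let $g=\lceil\log h\rceil$ and $B=\min\{g,\lceil\sqrt{bg}\rceil\}$. Let $I$ consist of $g-B$ and the multiples of $B$ in $[0,g-B]$. Choose independent uniform integers $z,z_s\in[0,2^{2b})$ for $s\in I$, and $f\in[0,F)$, where $F=2^{B+b}$. Put
\[
a=z+f\sum_{s\in I}z_s2^s .
\]
The bounds on the range and on the number of random bits are immediate.

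Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. We claim that $|\E\,e^{2\pi i\alpha a}|\le10\cdot2^{-b}$ whenever $\|\alpha\|\ge2^{-b-g}$. We may assume $0<\alpha\le1/2$. Summing a geometric series gives $|\E\,e^{2\pi i\theta z}|\le2^{-b}$ for $\|\theta\|\ge2^{-b}$. This settles the case $\alpha\ge2^{-b}$.

Otherwise there is $s\in I$ with $\theta=\alpha2^s\in[2^{-b-B},2^{-b}]$. The number of $f$ with $\|\theta f\|<2^{-b}$ is at most $(\theta F+2)(2^{1-b}/\theta+1)\le9\cdot2^{-b}F$. For every other $f$, averaging over $z_s$ gives a factor of at most $2^{-b}$. This proves the claim.

Finally, $\|j\alpha\|<2^{-b-g}$ holds on a subset of $[0,1]$ of measure $2^{1-b-g}$. By Parseval's identity and Cauchy--Schwarz,
\[
\E|P\cap(Q+ja)|\le\int_0^1|\widehat{1_P}(\alpha)|\,|\widehat{1_Q}(\alpha)|\,|\E\,e^{2\pi ij\alpha a}|\,d\alpha\le10\cdot2^{-b}h+2^{1-b-g}h^2.\qedhere
\]
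\end{proof}

One round of the condenser acts on $N$ words of $w$ bits. Its parameter $r\ge2^{40}$ is a power of two. We assume
\begin{equation}\label{e:round}
\log r\le w\le k,\qquad r^{40}k\le Nw\le r^{41}k .
\end{equation}
Put $K=k/w$, $N'=\lfloor(1+1/r)N/r\rfloor$ and $b'=\lceil w/r\rceil+50\log r$.

\myrule
\noindent Input: $N$ words, padded with zeros and arranged in rows $0,\dots,r-1$ of $\lceil N/r\rceil$ words each.

\noindent Seed: an integer $a$ from Lemma~\ref{l:shift}, with $b=9\log r$ and $h=r^2K$; a linear hash function from $rw$ bits to $b'$ bits, with collision probability at most $2^{1-b'}$.

\noindent Shift row $i$ to the right by $ia$ places, filling with zeros, to get $N'$ columns.

\noindent For each column, output one word of $w+b'$ bits: the XOR of its entries, followed by its hash.
\myrule

\medskip
The shifted rows fit, because $ra<8r^{30}K\le8N/r^{10}$. The seed length is $O(w/r+\log(rw)+\sqrt{\log r\log N})$.

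\begin{lemma}\label{l:round}
Let $\cA$ be a set of at most $2^k$ inputs. For each seed $y$ there is $\cA_y\subseteq\cA$ on which the round is at most $2^{k/r}$-to-one. Every $x\in\cA$ lies in $\cA_y$ with probability at least $1-1/r$.
\end{lemma}
\begin{proof}
Consider the uniform distribution on $\cA$. Call an entry of $x$ \emph{surprising} if its value has probability below $2^{-w/r^2}$ given the entries to its left in the same row. Each row of $x\in\cA$ has probability at least $2^{-k}$, so it contains at most $r^2K$ surprising entries. Their places within the row do not depend on the seed. By Lemma~\ref{l:shift}, the expected number of columns with two surprising entries is at most $\binom r2\cdot12r^{-9}\cdot r^2K\le6K/r^5$.

Given the earlier columns, a \emph{candidate} for a column is a value that has the correct XOR and at most one surprising entry. An unsurprising entry has at most $2^{w/r^2}$ possible values, and the XOR determines the one remaining entry. So there are at most $r2^{w/r}$ candidates. The expected number of columns that share their hash with a different candidate is at most $N'\cdot r2^{w/r}\cdot2^{1-b'}\le2K/r^8$.

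Say that a column \emph{fails} if it is of either kind. Let $\cA_y$ consist of the $x$ with at most $f=K/r^3$ failed columns. The expected number of failed columns is at most $K/r^4$, so Markov's inequality gives the probability bound. An element of $\cA_y$ can be decoded from left to right, given its image and the positions and contents of its failed columns. There are at most
\[
(eN'/f)^f\,2^{rwf}\le2^{(45+r)wf}\le2^{k/r}
\]
possibilities for these.
\end{proof}

\begin{lemma}\label{l:base}
For all $k\le n$ above an absolute constant, there is a linear $(k,k/4,2^{-32})$-condenser with $O(k)$ output bits, seed length $O(\log n)$ and locality $O(\Lambda(n,k))$. Each output bit takes time $\Lambda(n,k)\,\plog(n)$.
\end{lemma}
\begin{proof}
Let $w_0=\lceil\log(2n/k)\rceil$, and let $C_0$ be a large constant. Suppose first that $k\ge C_0w_0$. Start with $N_0=\lceil n/w_0\rceil$ words of $w_0$ bits. While the ratio $\rho=Nw/k$ is at least a large constant $\rho_*$, perform a round with a fresh seed. Take for $r$ the largest power of two with $r^{40}\le\rho$. Then $\rho<r^{41}$ and $\log r\le w_0\le w$.

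A round multiplies $w$ by at most $52$, so the new ratio is at most $104\rho/r\le\rho^{1-1/82}$. Thus $\log\rho$ decreases geometrically. If $r_1,r_2,\dots$ are the parameters of the rounds, then
\[
\sum_i\log r_i=O(w_0),\qquad\sum_i\sqrt{\log r_i}=O(\sqrt{\log n}),\qquad\sum_i1/r_i\le2^{-33},
\]
the last by the choice of $\rho_*$. Each round increases $w$ by $w/r_i+O(\log r_i)$, so $w=O(w_0)$ throughout. Hence~\eqref{e:round} holds if $C_0$ is large. There are $O(\log\log n)$ rounds, and their seed lengths add up to $O(\log n)$.

The output has fewer than $\rho_*k$ bits. It has $\Omega(k/w_0)$ words, since every round leaves at least $k/w$ words. The number of output words is also at most $2N_0/\prod_ir_i$, so $\prod_ir_i=O(n/k)$. An output word is computed by a tree with $\prod_ir_i$ leaves, each a word of $w_0$ bits. This gives the locality and the time bound.

Let $\cA$ have size $2^k$. Apply Lemma~\ref{l:round} to the successive images of $\cA$. We obtain sets $\cA_y$ on which the whole map is at most $2^{k/4}$-to-one, and each $x\in\cA$ lies in $\cA_y$ except with probability $2^{-33}$.

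If $k<C_0w_0$, we instead hash to $k+34$ bits with collision probability at most $2^{-k-33}$. The same conclusion holds, with $\cA_y$ the set of elements involved in no collision. In this case $n=O(\Lambda(n,k))$ and $k=O(\log n)$, so the parameters are as claimed.

Now let $X$ be a $k$-source, and let $T_y$ be the set of outputs of probability above $2^{-k/4}$ under the seed $y$. Then $|T_y|\le2^{k/4}$. For each uniform component of $X$, the output lies in $T_y$ with probability at most $2^{-33}+2^{k/4}2^{k/4}2^{-k}\le2^{-32}$.
\end{proof}

\section{Reducing the error of the condenser}

We begin with a counting form of the fact that sampling preserves the entropy rate~\cite{NZ96,Vad04}.

\begin{lemma}\label{l:sample}
Let $\mu\in(0,1)$ be a constant, and let $c>0$ be small enough in terms of $\mu$. Let $D$ be a power of two, $s\ge1$, and $D(s+\log D)\le cM$. Using $O(s+\log D)$ random bits one can choose a list $u$ of $O(M/D)$ positions with the following property. For all sets $T_u$ of size at most $2^{cM/D}$, at most $2^{\mu M}$ strings $z\in\zo^M$ satisfy $\Pr_u[z|_u\in T_u]>2^{-s}$.
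\end{lemma}
\begin{proof}
Let $\nu=\mu/4$ and $P=\lceil16s/\nu\rceil$. Pad $z$ with zeros to length at most $2M$, and cut it into $P$ groups of $D$ equal pieces. Use a $1$-walk to select one piece from each group. By~\eqref{e:hit} and Markov's inequality, for any set of at least $\nu PD$ pieces, more than $\nu P/16$ of them are selected except with probability $2^{-s}$.

Let $z$ be one of the strings to be counted. As long as $\nu PD$ pieces remain uncovered, some $u$ with $z|_u\in T_u$ covers more than $\nu P/16$ new pieces. So at most $16D/\nu$ such lists cover all but a $\nu$ fraction of the pieces. We describe $z$ by the seeds of these lists, the ranks of $z|_u$ in $T_u$, and the uncovered bits. This takes at most
\[
(16D/\nu)\big(O(s+\log D)+cM/D\big)+2\nu M\le\mu M
\]
bits.
\end{proof}

\begin{lemma}\label{l:reduce}
For every constant $\lambda>0$ there is $c'>0$ such that the following holds. Let $C$ be a $(k,\kappa,2^{-s})$-condenser with seed length $d$ and $M$ output bits, where $\lambda M\le\kappa\le\min\{k,M\}$ and $s\ge32$. Let $D$ be a power of two with $D(s+\log D)\le c'\kappa$. Then there is a $(2k,c'\kappa,2^{-sD/8})$-condenser with $O(M)$ output bits and seed length $O(d+D(s+\log D))$. Each of its output bits is either $0$ or an output bit of $C$ under some seed.
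\end{lemma}
\begin{proof}
Take $\mu=\lambda/8$ and $c\le\lambda/8$ in Lemma~\ref{l:sample}. Choose seeds $y_1,\dots,y_D$ for $C$ by an $s$-walk, and choose lists $u_1,\dots,u_D$ independently. Let $Z_i=C(X,y_i)$ and $V_i=Z_i|_{u_i}$. The output is $V=(V_1,\dots,V_D)$. Let $X$ be a $2k$-source and put $\theta=cM/4$. We bound the probability that $\sigma(V)<\theta$.

\emph{Step 1.} Let $T_y$ be the set of values that $C(X,y)$ takes with probability above $2^{-\kappa/2}$. Call $y$ \emph{good for $x$} if $C(x,y)\notin T_y$. For any $k$-source $X'$,
\[
\Pr[C(X',Y)\in T_Y]\le2^{-s}+2^{\kappa/2}2^{-\kappa}\le2^{1-s}.
\]
Hence fewer than $2^k$ strings $x$ have more than a $2^{1-s}$ fraction of seeds that are not good. Under $X$ these strings have probability at most $2^{-k}$. For any other $x$, Lemma~\ref{l:walk} shows that more than $D/2$ of the $y_i$ are good, except with probability $2^D(3\cdot2^{-s})^{D/4}$.

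\emph{Step 2.} Fix the $y_i$. Consider an index $i$, a choice of $u_1,\dots,u_{i-1}$, and a value $v$ that $V_{<i}$ takes with probability above $2^{-\theta}$. Apply Lemma~\ref{l:sample} to the sets of values that $Z_i|_u$ takes with probability above $2^{-cM/D}$ given $V_{<i}=v$. It yields at most $2^{\mu M}$ exceptional strings. Let $\mathcal L_i$ be the union of these exceptional sets over all $u_1,\dots,u_{i-1}$ and $v$. Then
\[
|\mathcal L_i|\le2^{\mu M+\theta+O(D(s+\log D))}\le2^{\kappa/4}.
\]
So the probability that $Z_i\in\mathcal L_i\setminus T_{y_i}$ for some $i$ is at most $D2^{-\kappa/4}$.

\emph{Step 3.} Fix also an $x$ that has more than $D/2$ good indices, with $Z_i\notin\mathcal L_i$ at each of them. Let $F_i$ be the event that $\sigma(V_{<i})<\theta$ and $\sigma(V_i\mid V_{<i})<cM/D$. It is determined by $u_1,\dots,u_i$. For good $i$, its probability given $u_1,\dots,u_{i-1}$ is at most $2^{-s}$. If $\sigma(V)<\theta$, then fewer than $D/4$ indices have $\sigma(V_i\mid V_{<i})\ge cM/D$, so $F_i$ occurs for at least $D/4$ good indices. This has probability at most $2^D2^{-sD/4}$.

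The total is at most $2^{-k}+D2^{-\kappa/4}+2^{D+1}(3\cdot2^{-s})^{D/4}$. This is at most $2^{-sD/8}$, because $s\ge32$ and $c'$ is small.
\end{proof}

\begin{lemma}\label{l:cond}
There is a constant $c>0$ such that, for $k\le n$, $t\ge\max\{1,\log k\}$ and $t/c\le q\le ck$, there is a linear $(k,q,2^{-t})$-condenser with $O(q)$ output bits, seed length $O(t+\log n)$ and locality $O(\Lambda(n,k))$. After time $t\,\plog(n)$ spent on the seed, each output bit takes time $\Lambda(n,k)\,\plog(n)$.
\end{lemma}
\begin{proof}
Start from Lemma~\ref{l:base} with min-entropy $\lfloor k/4\rfloor$, and apply Lemma~\ref{l:reduce} twice. The first time, take $s=32$ and let $D_1$ be the least power of two above $8+\log t$. The second time, take $s=4D_1$ and let $D_2$ be the least power of two with $sD_2\ge8(t+2)$. Both times $D(s+\log D)=O(t)$. We obtain a $(k,\kappa,2^{-t-2})$-condenser with $\kappa=\Omega(k)$, with $M=O(k)$ output bits, and with the stated seed length, locality and time.

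To shorten its output $Z$, apply Lemma~\ref{l:sample} with $s=t+2$ and a constant $\mu\le\kappa/(2M)$. Let $c_1$ be the constant of that lemma, and let $D$ be the largest power of two with $c_1M/D\ge q$. The lemma applies because $s+\log D=O(t)\le q$. Let $T_u$ consist of the values that $Z|_u$ takes with probability above $2^{-q}$. The probability that $Z$ is exceptional is at most $2^{-t-2}+2^{\kappa/2}2^{-\kappa}$. Otherwise $Z|_u\in T_u$ with probability at most $2^{-t-2}$.
\end{proof}

\section{A bitwise locally computable extractor for every min-entropy}

Part (b) of the next lemma is needed only in Section~\ref{s:all}.

\begin{lemma}\label{l:repeat}
For every constant $\delta\in(0,1)$ there is $C$ such that the following holds. Let $t\ge\max\{1,\log k\}$, $Ct\le k\le n$ and $1\le m\le k$. There is a linear map $F$ with $m$ output bits, seed length $O(t+\log n)$ and locality $O(\Lambda(n,k)t)$, such that:
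\begin{itemize}
\item[(a)] $F$ is a strong $(m+\delta k,2^{-t})$-extractor;
\item[(b)] if $X$ is uniform on a set of size at most $2^m$, then its fiber under $F$ has size at most $2^{\delta k}$, except with probability $2^{-t}$.
\end{itemize}
Each output bit takes time $\Lambda(n,k)\,t\,\plog(n)$.
\end{lemma}
\begin{proof}
Let $k'=\lfloor\delta k/2\rfloor$. Take the $(k',q,2^{-2t})$-condenser of Lemma~\ref{l:cond}, with $q=\Omega(k)$. Follow it by the extractor of Theorem~\ref{t:const}, for min-entropy $q-1$ and error $2^{-2t}$. Suppose that, for a given condenser seed, the surprisal is below $q$ with probability $p\le1/2$. Then the condensed string is $p$-close to a $(q-1)$-source. So the composition is a strong $(k',3\cdot2^{-2t})$-extractor. It has $\Omega(k)$ output bits, each the parity of $O(t)$ condensed bits.

Let $F$ be the concatenation of $O(1)$ independent copies, truncated to $m$ bits. For (a), condition on the seeds and outputs of the earlier copies. The source is still a $k'$-source, except with probability $2^{-\delta k/2}$. Adding the errors proves (a).

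For (b), suppose that the current fiber has at least $2^{k'}$ elements and that the next copy has $b$ output bits. By~\eqref{e:double}, this copy shrinks the fiber by a factor of at least $2^{b-1}$, except with probability $6\cdot2^{-2t}$. The final fiber therefore has size at most $\max\{2^{k'},2^{O(1)}\}\le2^{\delta k}$.
\end{proof}

\begin{theorem}\label{t:main}
For every constant $\alpha\in(0,1)$ there is $C$ such that, for all $0<\eps\le1/2$ and $C\log(1/\eps)\le k\le n$, there is a linear strong $(k,\eps)$-extractor with seed length $O(\log(n/\eps))$, output length $\lceil(1-\alpha)k\rceil$, and locality
\[
\ell=O\Big(\frac nk\cdot\log\frac{2n}k\cdot\log\frac k\eps\Big).
\]
Each output bit can be computed separately in time $\ell\cdot\plog(n)$. If $k=\Omega(n)$, the time is $O(\log(n/\eps))$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:repeat}(a) with $t=\lceil\log(k/\eps)\rceil$ and $\delta=\alpha/2$. If $k=\Omega(n)$, omit the condenser and concatenate copies of the extractor of Theorem~\ref{t:const}.
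\end{proof}

\section{Extracting all the entropy}\label{s:all}

We first build a sparse syndrome that identifies the source when little entropy is left.

\begin{lemma}\label{l:syn}
There is $c>0$ such that, for $t\ge\max\{1,\log q\}$ and $t/c\le q\le n$, there is a linear map $\Syn$ with $q$ output bits, locality $O(\Lambda(n,q)t)$ and seed length $O((t+\log n)\log q)$ that has the following property. If $X$ is uniform on a known set $\cA$ of size at most $2^{cq}$, then $X$ can be recovered from $\Syn(X)$ and the seed, except with probability $2^{-t}$.

If $n\le R_0q$ for a constant $R_0$, then the seed length can be reduced to $O(t)$, with $c$ and the implied constants depending on $R_0$.
\end{lemma}
\begin{proof}
Both constructions use the following \emph{column hashing} step. Pad $x$ to $r$ rows of length $L$, where $L$ is the least power of two with $rL\ge n$. Suppose that the decoder can predict each bit from the earlier bits of its row and from what it already knows. A bit is \emph{missed} if the prediction is wrong. Shift row $i$ by some $a_i\in[0,L)$, not cyclically. Hash each of the $2L$ columns to
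\[
b=\Big\lceil\log\tbinom r{\le g}+\log(4L)+3t\Big\rceil
\]
bits, using one function with collision probability at most $2^{1-b}$. If no column has more than $g$ missed bits, the columns can be decoded from left to right, except with probability $2^{-3t}$. The locality is $r$.

\emph{The general case.} Put $R=n/q$, $\Lambda=\Lambda(n,q)$, $r=\lceil C_1\Lambda t\rceil$ and $\kappa^*=\max\{C_2t,n/(2r^2)\}$, for large constants $C_1,C_2$. We maintain a bound $2^\kappa$ on the size of the fiber, starting from $\kappa=cq$. While $\kappa>\kappa^*$, append the output of the condenser of Lemma~\ref{l:cond} for min-entropy $\lfloor\kappa/2\rfloor$, surprisal $\Omega(\kappa)$ and error $2^{-3t}$. Either the fiber already has size at most $2^{\kappa/2}$, or it shrinks by a factor $2^{\Omega(\kappa)}$, except with probability $2^{-3t}$. So $\kappa$ drops by a constant factor.

There are $O(\min\{\log q,\log r\})$ stages, with $O(cq)$ output bits in total. The matrix of a stage has $O(n\log(2n/\kappa))=O(n\log r)$ nonzero entries. Since $\log r=O(\log(2R)+\log t)$ and $\log q\le t$, the total number of nonzero entries is $O(nt\log(2R))=O(q\Lambda t)$.

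If $\kappa^*=C_2t$, finish by hashing $x$ to $O(t)$ bits. This adds $O(nt)$ nonzero entries. Otherwise $n\ge2r^2$, so $R\le q$ and $\log n\le2\log q$. In that case finish by column hashing. Predict each bit by majority among the elements of the fiber that agree with the earlier bits of its row. Each miss at least halves this set, so a row has at most $\kappa^*$ missed bits. Take $g=\log(2L)+\lceil3t\rceil=O(t)$ and $g$-wise independent shifts. Some column has $g$ missed bits with probability at most $2L(r\kappa^*/L)^g\le2^{-3t}$. We have $b=O(t\log(C_1\Lambda))$, so this step outputs $2Lb\le4nb/r\le q/2$ bits if $C_1$ is large. Its seed length is $O(t\log q)$.

Finally, split each parity produced by the condensers or by the plain hash into parities of at most $C_3\Lambda t$ bits, and output the parts separately. This loses no information. For a large constant $C_3$ it adds at most $q/4$ output bits. The total length is at most $q$ if $c$ is small, and we pad with zeros. The total error is $O(\log q)2^{-3t}\le2^{-t}$.

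\emph{The case $n\le R_0q$.} Let $u\ge8R_0$ be a constant power of two. Use $G=\lceil C_1t\rceil$ groups of $u$ rows, so that $r=uG$. From each group output one independently chosen random row. This takes $GL\le q/4$ bits. Predict each bit by majority among the elements of $\cA$ that agree with $x$ on the earlier bits of its row and on the chosen rows of the earlier groups.

Let $h_j$ be the fraction of missed bits in group $j$, and $h'_j$ the fraction in its chosen row. By the halving argument, $\sum_jh'_j\le cq/L$. Given the earlier choices, $h'_j$ has mean $h_j$, so $e^{-h'_j}$ has mean at most $e^{-h_j/2}$. Therefore $\E\exp\big(\sum_j(h_j/2-h'_j)\big)\le1$. Except with probability $e^{-3t}$, the overall fraction of missed bits is thus
\[
\mu\le\frac2G\Big(\frac{cq}L+3t\Big)\le2cu+\frac6{C_1}.
\]

Choose a constant $\zeta\le1/2$ with $H(\zeta)\le1/(32R_0)$. Apply column hashing with $g=\lfloor\zeta r\rfloor$ and with shifts from an $s$-walk. By Lemma~\ref{l:walk} and the inequality of arithmetic and geometric means, $g+1$ given rows all have a missed bit in a given column with probability at most $(2^{-s}+\mu/\zeta)^{\zeta r/2}$. This is at most $2^{-2r}$ if the constants $s$, $C_1$ and $1/c$ are large. A union bound gives failure probability $2L2^{-r}\le2^{-3t}$. Also $b\le r/(16R_0)$, so this step outputs at most $q/4$ bits. The seed length is $O(t)$.
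\end{proof}

\begin{theorem}\label{t:all}
For all $0<\eps\le1/2$ and $\lceil2\log(1/\eps)\rceil<k\le n$, there is a linear strong $(k,\eps)$-extractor, computable in polynomial time, with output length $k-\lceil2\log(1/\eps)\rceil$, seed length $O(\log k\log(n/\eps))$ and locality $O(\Lambda(n,k)\log(k/\eps))$.
\end{theorem}
\begin{proof}
Let $t=\lceil C_1\log(k/\eps)\rceil$. The constant $C_1$ is chosen last. Let $A$ be an integer such that the condenser of Lemma~\ref{l:cond} has at most $Aq$ output bits. Let $\gamma\le1/(40A)$ be a small constant, and put $k_0=k$ and $k_{i+1}=\lfloor\gamma k_i\rfloor$. Let $I$ be the last index with $k_I\ge C_2t$, for a large constant $C_2$. If there is no such index, or if $I=0$, then $k=O(t)$ and $n=O(\Lambda(n,k)t)$. In that case Lemma~\ref{l:lhl} with $\zeta=2^{-k}$ proves the theorem. So assume $I\ge1$.

\myrule
\noindent Put $W_0=X$. For $1\le i\le I$, let $W_i$ be the output on $X$ of the $(k,2k_i,2^{-t})$-condenser of Lemma~\ref{l:cond}, padded to $2Ak_i$ bits.

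\noindent For $i=0$ to $I-1$, put $q_i=\lfloor k_{i+1}/10\rfloor$ and $m_i=k_i-k_{i+1}-q_i$, and output
\[
Z_i=F_i(W_i)\in\zo^{m_i}\qquad\text{and}\qquad Z'_i=\Syn_i(W_i)\oplus F'_i(W_{i+1})\in\zo^{q_i}.
\]
\noindent Output a Toeplitz hash of $W_I$ of length $k_I-\lceil2\log(1/\eps)\rceil$.
\myrule

\medskip
All seeds are independent, and each component has error $2^{-t}$. The map $\Syn_i$ comes from Lemma~\ref{l:syn}, in its short-seed version when $i\ge1$. The map $F_i$ comes from Lemma~\ref{l:repeat} with parameter $k_i$. Its constant $\delta$ is so small that $\delta k_i\le k_{i+1}/2$ and that $\Syn_i$ handles sets of size $2^{\delta k_i}$. The map $F'_i$ is a strong $(k_{i+1}/5,2^{-t})$-extractor from Lemma~\ref{l:repeat}.

The output length is as claimed. Every map applied to $W_i$ with $i\ge1$ has locality $O(t)$, and $W_i$ itself has locality $O(\Lambda(n,k))$. The maps applied to $W_0$ have locality $O(\Lambda(n,k)t)$. The seed of $\Syn_0$ has length $O((t+\log n)\log k)$. There are $O(\log k)$ other seeds, each of length $O(t+\log n)$. It remains to bound the error.

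We may assume that $X$ is uniform on $2^k$ points. Below, the seeds used so far are always known to decoders and to tests. We use the following observation twice.

\begin{itemize}
\item[$(*)$] Suppose that $V$ and $W$ are functions of $X$ and the seeds, that $V$ has at most $k-\kappa$ bits, and that a decoder recovers $X$ from $(V,W)$ except with probability $\eta$. Then a strong $(\kappa-t,2^{-t})$-extractor, applied to $W$ with a fresh seed, gives an output that is $(\eta+2^{1-t})$-close to uniform given $V$.
\end{itemize}
Indeed, given the seeds, $V$ and the success of the decoder, $W$ is uniform on a set. The probability of success with a set smaller than $2^{\kappa-t}$ is at most $2^{-t}$.

Let $V_i$ be the $k-k_i$ bits output before stage $i$. Let $W_{>i}=(W_{i+1},\dots,W_I)$, which has at most $k_i/10$ bits. Put $\eta_0=0$ and $\eta_{i+1}=5\eta_i+7\cdot2^{-t}$. We prove by induction that:
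\begin{itemize}
\item[(1)] $X$ can be recovered from $(V_i,W_i)$, except with probability $\eta_i$;
\item[(2)] $V_i$ is $\eta_i$-close to uniform given $W_{>i}$.
\end{itemize}
Both statements are trivial for $i=0$. Assume them for some $i<I$.

\emph{Step 1.} Apply $(*)$ with $V=(V_i,W_{>i+1})$ and $W=W_i$. Here $\kappa-t\ge k_i-k_{i+1}/10-t\ge m_i+\delta k_i$. So $Z_i$ is $(\eta_i+2^{1-t})$-close to uniform given $(V_i,W_{>i+1})$.

\emph{Step 2.} By (2),~\eqref{e:double} and the condenser property of $W_{i+1}$, we have
\[
\sigma(V_i,W_{i+1})\ge k-k_i+2k_{i+1}-1
\]
except with probability $2\eta_i+2^{-t}$. In that case the fiber of $X$ under $(V_i,W_{i+1})$ has at most $2^{m_i}$ elements. Condition on this fiber and on the success of the decoder in (1). Then $W_i$ is uniform on a known set of size at most $2^{m_i}$. By Lemma~\ref{l:repeat}(b), $Z_i$ narrows this set to size $2^{\delta k_i}$, and $\Syn_i(W_i)$ then identifies $W_i$. Hence $X$ can be recovered from $(V_i,Z_i,\Syn_i(W_i),W_{i+1})$, except with probability $3\eta_i+3\cdot2^{-t}$. Since $Z'_i$ and $W_{i+1}$ determine $\Syn_i(W_i)$, this proves (1) for $i+1$.

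\emph{Step 3.} Apply $(*)$ with $V=(V_i,Z_i,\Syn_i(W_i),W_{>i+1})$ and $W=W_{i+1}$. Here $\kappa-t\ge0.9k_{i+1}-t\ge k_{i+1}/5$. So $F'_i(W_{i+1})$, and with it $Z'_i$, is $(3\eta_i+5\cdot2^{-t})$-close to uniform given this $V$. Adding the errors from (2) and Step 1 proves (2) for $i+1$.

We have $\eta_I\le5^{I+1}2^{-t}\le\eps/8$ if $C_1$ is large. Conditioned on the success of the last decoder, $W_I$ cannot be guessed from $V_I$ with probability above $2^{k-k_I}2^{-k}/(1-\eta_I)\le2^{1-k_I}$. By Lemma~\ref{l:lhl}, the total error is at most $2\eta_I+\eps/\sqrt2\le\eps$.
\end{proof}

\section{A lower bound on locality}

The noisy source used below comes from Viola~\cite{Vio05}, and the second test is adapted from Bogdanov and Guo~\cite{BG13}. We add the dependence on $\eps$. A sharper variance estimate also removes their restriction $m\ge n^{0.99}$.

\begin{theorem}\label{t:lower}
For every constant $\lambda\in(0,1)$ there are $c,C>0$ such that the following holds. Let $k\le\lambda n$, $\eps\le1/8$ and $m\ge C\log^2(2n/k)$. Every strong $(k,\eps)$-extractor with $m$ output bits has locality
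\[
\ell\ge c\min\{n,\ \Lambda(n,k)\log(m/\eps)\}.
\]
The extractor need not be linear, and its seed length is arbitrary.
\end{theorem}
\begin{proof}
Necessarily $m\le k$. Put $\theta=\lambda^{1/3}$, and choose $p<1/2$ with $H(p)=k/(\theta^2n)\le\theta$. Then $p=\Theta(1/\Lambda(n,k))$, $1-2p=2^{-\Theta(p)}$, and $pn=\Omega(\sqrt m)$.

Let $e\in\zo^n$ have independent bits of mean $p$. Its weight is at least $\theta pn$, except with probability $\xi=2^{-\Omega(pn)}\le1/100$. Each string of such weight has probability at most $2^{-\theta H(p)n}\le2^{-k-1}$. So $z\oplus e$ is $\xi$-close to a $k$-source for every $z$. Choose $z$ uniformly. A test that knows $z$ and the seed has advantage at most $\eps+\xi$ against the output on $z\oplus e$.

Fix a seed and write the output bits as functions $f_1,\dots,f_m$ with values $\pm1$. For any $\pm1$-valued function $f$ of at most $\ell$ bits,
\begin{equation}\label{e:noise}
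\E f(z)f(z\oplus e)=\sum_U\hat f(U)^2(1-2p)^{|U|}\ge\rho,\qquad\text{where }\rho=(1-2p)^\ell .
\end{equation}
The test that compares the first output bit with $f_1(z)$ has advantage at least $\rho/2$. Hence $\rho\le2(\eps+\xi)$, which gives $p\ell=\Omega(\min\{\log(1/\eps),pn\})$.

It remains to show that $\rho<m^{-0.01}$, since this gives $p\ell=\Omega(\log m)$. Suppose not, so that $p\ell=O(\log m)$. Call a position \emph{popular} if more than $m^{0.9}$ of the $f_j$ depend on it. There are at most $\ell m^{0.1}$ popular positions. Let $e'$ be the part of $e$ on these positions, and put
\[
\Gamma=\sum_jf_j(z\oplus e')f_j(z\oplus e).
\]
Condition on the popular positions of $z$ and $e$. Applying~\eqref{e:noise} to the restricted functions gives $\E\Gamma\ge m^{0.99}$. Expand each summand in the orthogonal (Efron--Stein) decomposition with respect to the remaining independent pairs $(z_i,e_i)$. For each nonempty set of positions, at most $m^{0.9}$ summands have a nonzero component on that set. By Cauchy--Schwarz, ${\rm Var}\,\Gamma\le m^{0.9}\cdot m$. So $\Gamma\ge m^{0.99}/2$, except with probability $4m^{-0.08}$. By Markov's inequality, $e'$ has weight at most $\omega=10p\ell m^{0.1}$ with probability at least $0.9$.

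Let the test accept $v\in\{\pm1\}^m$ if $\sum_jv_jf_j(z\oplus e'')\ge m^{0.99}/2$ for some $e''$ of weight at most $\omega$ supported on the popular positions. It accepts the extractor's output with probability at least $0.8$. Since $\log(1/p)=O(\sqrt m)$, the number of strings $e''$ is at most
\[
p^{-\omega}(1+p)^{\ell m^{0.1}}=2^{O(m^{0.6}\log m)}.
\]
By Hoeffding's inequality, each of them accepts a uniform $v$ with probability at most $\exp(-m^{0.98}/8)$. The test therefore has advantage above $1/2$, a contradiction.
\end{proof}

For $k\le\lambda n$, the seed length in Theorem~\ref{t:main} and the entropy loss in Theorem~\ref{t:all} match the lower bounds of Radhakrishnan and Ta-Shma~\cite{RT00}. The first is tight up to a constant factor, and the second up to an additive constant. We leave open whether one explicit extractor can achieve both. As far as we know, this is open even without locality.

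\end{document}
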